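\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title[Optimal linear images for the free membrane]{Neumann fundamental tones of convex domains --- optimal linear images and double eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every bounded convex plane domain is shown to have exactly one linear image, up to similarity, that maximizes the product of area and first nonzero Neumann eigenvalue. That image is also the only one on which the eigenvalue is double. This settles in the plane the Neumann counterpart of Schmuckenschl\"ager's uniqueness question for the Faber--Krahn position.

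In dimensions two, three and four, every convex domain with irreducible symmetry group is shown to maximize the first nonzero Neumann eigenvalue among its linear images of equal volume.

The proofs rest on one estimate: on a convex domain in $\Rd$, the mean value of the gradient of a first eigenfunction carries at least the fraction $4/(d+4)$ of its energy.
\end{abstract}

\maketitle

\section{\bf Introduction}

In this paper we ask which volume preserving linear image of a convex domain has the highest fundamental tone as a free membrane. Write $\mu_1$ for the first nonzero Neumann eigenvalue of the Laplacian and $V$ for volume. Given a bounded convex domain $\Omega \subset \Rd$, the quantity to be maximized over invertible linear maps $T$ is
\begin{equation} \label{introeq}
\mu_1 V^{2/d} \big|_{T(\Omega)} .
\end{equation}
Two questions arise. Is the maximizer unique, up to rigid motions and dilations? And when $\Omega$ is highly symmetric, is $\Omega$ itself the maximizer?

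For the first Dirichlet eigenvalue, which one minimizes, the uniqueness question was raised by Schmuckenschl\"ager in 2011. Faifman and Polterovich \cite{FP26} recently answered both Dirichlet questions affirmatively. They express the eigenvalue through the survival probability of Brownian motion and apply Gaussian measure inequalities. That route is closed for $\mu_1$, whose eigenfunctions change sign and which may be multiple. We know of no earlier treatment of the Neumann questions for general convex domains.

We answer both questions completely in the plane. The maximizer of \eqref{introeq} is unique, and can be recognized by a spectral test:
\begin{quote}
a convex plane domain maximizes \eqref{introeq} among its linear images if and only if its first nonzero Neumann eigenvalue is double.
\end{quote}
In dimensions three and four we answer the second question, for every convex domain whose symmetry group is irreducible. We do not prove uniqueness for nonsymmetric domains when $d \geq 3$, or extremality of symmetric ones when $d \geq 5$.

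\smallskip
Earlier results under the pure volume normalization concern particular shapes. The ball is maximal among all domains, by Szeg\H{o} \cite{Sz54} and Weinberger \cite{W56}, and He, Li and Tang \cite{HLT26} extended that theorem to the harmonic mean of the first $d$ nonzero eigenvalues. The equilateral triangle is maximal among triangles, by Laugesen and Siudeja \cite{LS09}; see Dai and Sun \cite{DS26} for stronger statements about means of eigenvalues. Parallelograms were studied by L\'ena and Rohleder \cite{LR23}. Luo and Xie \cite{LX26} proved that the regular $N$-gon is maximal among all $N$-gons, and so in particular among its linear images.

For an arbitrary domain with irreducible symmetry group, the bound available until now is that of Laugesen and Siudeja \cite{LS11a,LS11b}. For the first nonzero eigenvalue it reads
\begin{equation} \label{LSbound}
\mu_1 \big( T(\Omega) \big) \leq \frac{1}{d} \lVert T^{-1} \rVert_{HS}^2 \, \mu_1(\Omega) .
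\end{equation}
When $|\det T|=1$, the factor on the right is at least $1$, and it is unbounded as $T$ degenerates. For convex domains in dimension at most four we replace the factor by $1$. In the plane we replace it by an explicit factor that tends to $0$ at the correct rate.

\section{\bf Assumptions and notation}

\subsection*{Eigenvalues}
Throughout, $\Omega$ is a bounded convex domain in $\Rd$. No smoothness of the boundary is assumed. The Neumann eigenvalues are
\[
0 = \mu_0 < \mu_1 \leq \mu_2 \leq \dots ,
\]
and a \emph{first eigenfunction} means a real eigenfunction belonging to $\mu_1$. Angle brackets denote mean values: $\av{f} = V^{-1} \int_\Omega f \, dx$. In the plane we write $A$ instead of $V$.

\subsection*{Linear maps}
The transpose of $T$ is $T^\dagger$, the inverse of the transpose is $T^{-\dagger}$, and $\lVert T \rVert_{HS}^2 = \tr T^\dagger T$. A \emph{similarity} is a nonzero multiple of an orthogonal matrix. The \emph{distortion} $K(T) \geq 1$ is the ratio of the largest singular value of $T$ to the smallest. It equals $1$ exactly for similarities.

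We say $\Omega$ is in \emph{Szeg\H{o}--Weinberger position} if the identity map maximizes \eqref{introeq}.

\subsection*{Symmetry}
The symmetry group of $\Omega$ consists of the orthogonal matrices $U$ with $U(\Omega)=\Omega$. It is \emph{irreducible} if it has no invariant subspace other than $\{0\}$ and $\Rd$. In that case every invariant quadratic form is a multiple of $|z|^2$, since its eigenspaces are invariant. We refer to this fact as Schur's Lemma.

\section{\bf Optimal linear images}

\subsection*{Plane domains}
Our main theorem identifies the optimal image.

\begin{theorem} \label{plane}
Let $\Omega \subset \R^2$ be a bounded convex domain.
\begin{enumerate}
\item[(a)] $\Omega$ is in Szeg\H{o}--Weinberger position if and only if $\mu_1(\Omega)=\mu_2(\Omega)$.
\item[(b)] In that case, every invertible linear map $T$ with distortion $K$ satisfies
\begin{equation} \label{planeeq}
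\mu_1 A \big|_{T(\Omega)} \leq \frac{3}{2K+K^{-1}} \, \mu_1 A \big|_\Omega .
\end{equation}
\item[(c)] In every case, some invertible $T$ puts $T(\Omega)$ in Szeg\H{o}--Weinberger position. If $T_1$ and $T_2$ both do so, then $T_2 T_1^{-1}$ is a similarity.
\end{enumerate}
\end{theorem}

The factor in \eqref{planeeq} is strictly less than $1$ when $K>1$. All results of this section are proved in Section~\ref{proofs}.

The eigenvalue also has a convexity property along one-parameter groups of stretchings. Compare the log-convexity of the Dirichlet eigenvalue in \cite[Theorem~1.1]{FP26}.

\begin{theorem}[Convexity] \label{convexity}
Let $\Omega \subset \R^2$ be a bounded convex domain, and let $P \neq \mathrm{Id}$ be symmetric and positive definite with $\det P=1$. Then $1/\mu_1 \big( P^t(\Omega) \big)$ is a strictly convex function of $t \in \R$.
\end{theorem}

\begin{corollary}[Rotational symmetry] \label{rotational}
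Suppose the bounded convex domain $\Omega \subset \R^2$ has rotational symmetry of order at least $3$. Then \eqref{planeeq} holds. Further, $\mu_1 \big( T(\Omega) \big)$ is a simple eigenvalue unless $T$ is a similarity.
\end{corollary}

Taking $\Omega$ to be an equilateral triangle recovers the area bound in \cite{LS09}. It also recovers the simplicity of $\mu_1$ on non-equilateral triangles, for which see Siudeja \cite{S15} and the earlier work cited there.

\subsubsection*{Example: Rectangles}
The square has $\mu_1 A=\pi^2$. A rectangle with side ratio $K \geq 1$ is its image under a map of distortion $K$, and has $\mu_1 A = \pi^2/K$. Thus the decay rate $1/K$ in \eqref{planeeq} is correct, and so is the linear rate at which the bound drops near $K=1$.

\subsection*{Dimensions three and four}

\begin{theorem} \label{symmetric}
Let $\Omega \subset \Rd$ be a bounded convex domain with irreducible symmetry group, and let $|\det T|=1$.
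\begin{enumerate}
\item[(a)] If $d=2$ or $3$, then
\[
\Big( \frac{1}{\mu_1} + \dots + \frac{1}{\mu_d} \Big) \Big|_{T(\Omega)} \geq \Big( \frac{1}{\mu_1} + \dots + \frac{1}{\mu_d} \Big) \Big|_\Omega .
\]
\item[(b)] If $d=2$, $3$ or $4$, then $\mu_1 \big( T(\Omega) \big) \leq \mu_1(\Omega)$.
\end{enumerate}
In each part, equality holds if and only if $T$ is orthogonal.
\end{theorem}

The theorem applies to the Platonic and Archimedean solids, to the six regular convex polytopes in four dimensions, and to the $\ell^p$-balls, $1 \leq p \leq \infty$, in these dimensions. Mirror symmetry is not required.

\subsection*{The mean gradient of a first eigenfunction}
Convexity of the domain enters through the next estimate, which holds in all dimensions.

\begin{proposition} \label{meangradient}
Every first eigenfunction $u$ of a bounded convex domain in $\Rd$ satisfies
\[
|\av{\nabla u}|^2 \geq \frac{4}{d+4} \, \av{|\nabla u|^2} .
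\]
\end{proposition}

The qualitative statement $\av{\nabla u} \neq 0$ goes back to Klartag \cite{K09}. He obtained it, under regularity assumptions, by applying the Poincar\'e inequality to the derivatives $\partial_i u$. Its consequences for symmetric domains and measures were developed by him and by Barthe and Klartag \cite{BK20}. We make it quantitative by combining the derivatives with the products $x_i u$, which are the trial functions of Payne, P\'olya and Weinberger \cite{PPW56}.

The constant is nearly optimal in low dimensions. On an interval the true ratio is $8/\pi^2 \simeq 0.81$, against our $4/5$. On the equilateral triangle it is at most $2\pi^2/27 \simeq 0.73$, by \eqref{mformula} below and Cauchy--Schwarz, against our $2/3$.

\section{\bf Open problems --- higher dimensions}

\begin{problem}
Is the Szeg\H{o}--Weinberger position of a convex domain in $\R^3$ unique? Must $\mu_1$ be a triple eigenvalue in that position?
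\end{problem}

Our planar argument needs the constant in Proposition~\ref{meangradient} to exceed $1/2$. The same argument in three dimensions would need more than $2/3$, and we have only $4/7$.

\begin{problem}
For which $d \geq 5$ does Theorem~\ref{symmetric}(b) hold?
\end{problem}

The remark at the end of Section~\ref{proofs} shows why our proof stops at $d=4$.

\section{\bf Proofs} \label{proofs}

Write $\mu=\mu_1(\Omega)$. A first eigenfunction $u$ has mean value zero and satisfies
\begin{equation} \label{weak}
\av{\nabla u \cdot \nabla v} = \mu \av{uv} \qquad \text{for all } v \in H^1(\Omega) .
\end{equation}
Call $u$ \emph{normalized} if $\av{|\nabla u|^2}=1$, so that $\av{u^2}=1/\mu$. For normalized $u$ we put
\[
m = \av{\nabla u} , \qquad M = |m|^2 , \qquad w = u - m \cdot x .
\]
Then
\begin{equation} \label{wfacts}
\av{\nabla w} = 0 , \qquad \av{|\nabla w|^2} = \av{\nabla u \cdot \nabla w} = 1-M .
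\end{equation}
Here $M<1$, because $u$ is not harmonic and hence not affine. Choosing $v=x_i$ in \eqref{weak} gives
\begin{equation} \label{mformula}
m = \mu \av{xu} .
\end{equation}
In this notation, Proposition~\ref{meangradient} says $M \geq 4/(d+4)$.

\subsection*{Second derivatives}
The following estimate is standard. We include the approximation argument because we need the constant, on nonsmooth domains.

\begin{lemma} \label{hessian}
A normalized first eigenfunction belongs to $H^2(\Omega)$, and $\av{|\nabla^2 u|^2} \leq \mu$.
\end{lemma}

\begin{proof}
On a smooth bounded convex domain, every $v \in H^2$ with vanishing normal derivative satisfies $\int |\nabla^2 v|^2 \, dx \leq \int (\Delta v)^2 \, dx$; see \cite[Theorem~3.1.1.1]{G85}.

Take smooth bounded convex domains $\Omega_k \supset \Omega$ converging to $\Omega$, so that $V(\Omega_k \setminus \Omega) \to 0$. Let $g=(1+\mu)u$ on $\Omega$ and $g=0$ elsewhere. Let $v_k \in H^2(\Omega_k)$ solve $-\Delta v_k+v_k=g$ with the Neumann condition. Squaring the equation and integrating by parts, we get
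\[
\int_{\Omega_k} \big( |\nabla^2 v_k|^2 + 2|\nabla v_k|^2 + v_k^2 \big) \, dx \leq (1+\mu)^2 \int_\Omega u^2 \, dx .
\]
So a subsequence converges weakly in $H^2(\Omega)$ to some $v$.

Test the equation for $v_k$ against $\varphi \in C_c^\infty(\Rd)$. The integrals over $\Omega_k \setminus \Omega$ tend to zero by Cauchy--Schwarz, so that
\[
\int_\Omega (\nabla v \cdot \nabla \varphi + v\varphi) \, dx = \int_\Omega g\varphi \, dx .
\]
The function $u$ satisfies the same identity, and such $\varphi$ are dense in $H^1(\Omega)$. Hence $v=u$. Weak lower semicontinuity now yields $\av{|\nabla^2 u|^2} + 2 + 1/\mu \leq (1+\mu)^2/\mu$, which is the claim.
\end{proof}

\subsection*{Proof of Proposition~\ref{meangradient}}
Let $u$ be normalized. By the variational characterization of $\mu$, the symmetric bilinear form
\[
B(f,g) = \av{\nabla f \cdot \nabla g} - \mu \av{fg} + \mu \av{f} \av{g}
\]
is positive semidefinite on $H^1(\Omega)$. We evaluate it on $\partial_i u$ and $x_i u$, which lie in $H^1(\Omega)$ by Lemma~\ref{hessian}.

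First, Lemma~\ref{hessian} gives
\begin{equation} \label{B1}
\sum_{i=1}^d B(\partial_i u,\partial_i u) = \av{|\nabla^2 u|^2} - \mu + \mu M \leq \mu M .
\end{equation}

Second, $|\nabla (x_i u)|^2 = u^2 + \nabla u \cdot \nabla (x_i^2 u)$. Using \eqref{weak} with $v=x_i^2 u$, and then \eqref{mformula}, we find
\begin{equation} \label{B2}
\sum_{i=1}^d B(x_i u,x_i u) = d\av{u^2} + \mu |\av{xu}|^2 = \frac{d+M}{\mu} .
\end{equation}

Third, almost everywhere one has
\[
\sum_{i=1}^d \nabla \partial_i u \cdot \nabla (x_i u) = u \Delta u - |\nabla u|^2 + \nabla u \cdot \nabla (x \cdot \nabla u) .
\]
The first two terms on the right each have mean value $-1$. The last has mean value $\mu \av{u \, x \cdot \nabla u}$, by \eqref{weak} with $v = x \cdot \nabla u \in H^1(\Omega)$, and this cancels the middle term in the definition of $B$. Therefore
\begin{equation} \label{B3}
\sum_{i=1}^d B(\partial_i u,x_i u) = -2 + \mu \, m \cdot \av{xu} = M-2 .
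\end{equation}

Now put $f_i = \partial_i u + s\mu x_i u$ with $s \in \R$. By \eqref{B1}--\eqref{B3},
\[
0 \leq \frac{1}{\mu} \sum_{i=1}^d B(f_i,f_i) \leq M + 2s(M-2) + s^2(d+M) = (1+s)^2 M - 4s + ds^2 .
\]
The choice $s=2/(d+2)$ gives $M \geq 4/(d+4)$. \qed

\subsection*{Transplanting the eigenfunction}
On a convex domain $D$, with mean values now taken over $D$, define for $f \in L^2(D)$ of mean value zero
\[
G_D[f] = \sup \Big\{ \frac{\av{fv}^2}{\av{|\nabla v|^2}} : v \in H^1(D) \text{ nonconstant} \Big\} .
\]
This is the quadratic form of the inverse Neumann Laplacian, whose eigenvalues are $1/\mu_j(D)$, $j \geq 1$. Ky Fan's maximum principle \cite{F49} therefore says that
\begin{equation} \label{kyfan}
G_D[f_1] + \dots + G_D[f_n] \leq \frac{1}{\mu_1(D)} + \dots + \frac{1}{\mu_n(D)}
\end{equation}
whenever the $f_j$ have mean value zero and $\av{f_j f_k}=\delta_{jk}$.

To bound $G_D$ from below, we let the linear part of $u$ and the remainder $w$ transform by different rules.

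\begin{lemma} \label{transplant}
Let $u$ be a normalized first eigenfunction of $\Omega$, let $T$ be invertible, and put $f = \sqrt{\mu} \, u \circ T^{-1}$. Then
\[
\frac{\mu}{\mu_1 \big( T(\Omega) \big)} \geq \mu \, G_{T(\Omega)}[f] \geq |Tm|^2 + \frac{(1-M)^2}{\av{|T^{-\dagger} \nabla w|^2}} .
\]
\end{lemma}

\begin{proof}
Mean values are unchanged by a linear change of variable. Thus $f$ has mean value $0$ and mean square $1$ on $T(\Omega)$, and the first inequality is \eqref{kyfan} with $n=1$.

Write $\Phi$ for the right hand side in the lemma, and define on $\Omega$
\[
v = (T^\dagger T m) \cdot x + \frac{1-M}{\av{|T^{-\dagger} \nabla w|^2}} \, w .
\]
By \eqref{wfacts}, we have $\av{\nabla u \cdot \nabla v} = \Phi$ and $\av{|T^{-\dagger} \nabla v|^2} = \Phi$. By \eqref{weak}, $\av{uv}=\Phi/\mu$. The trial function $v \circ T^{-1}$ now shows
\[
G_{T(\Omega)}[f] \geq \frac{\mu \av{uv}^2}{\av{|T^{-\dagger} \nabla v|^2}} = \frac{\Phi}{\mu} . \qedhere
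\]
\end{proof}

\subsection*{Proof of Theorem~\ref{plane}}
By scale invariance it suffices to consider maps with $|\det T|=1$. Their singular values are $K^{1/2}$ and $K^{-1/2}$. Proposition~\ref{meangradient} gives $M \geq 2/3$.

\emph{Step 1: a double eigenvalue implies \eqref{planeeq}.} Suppose $\mu_1=\mu_2$. The linear map $u \mapsto \av{\nabla u}$ from the first eigenspace to $\R^2$ is injective, by Proposition~\ref{meangradient}, and hence is onto. So we may choose a normalized $u$ whose vector $m$ points in a direction of greatest stretching of $T$. Then $|Tm|^2=KM$. Also $\av{|T^{-\dagger} \nabla w|^2} \leq K(1-M)$. Lemma~\ref{transplant} gives
\[
\frac{\mu}{\mu_1 \big( T(\Omega) \big)} \geq MK + \frac{1-M}{K} \geq \frac{2K+K^{-1}}{3} .
\]
This is \eqref{planeeq}. In particular, $\Omega$ is in Szeg\H{o}--Weinberger position.

\emph{Step 2: a simple eigenvalue can be increased.} Suppose $\mu_1<\mu_2$, and let $u$ be a normalized first eigenfunction. Let $H$ be the reflection matrix that fixes $m$. It is symmetric and has trace zero. The area preserving map $e^{-tH/2}$ produces the eigenvalue
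\[
\mu(t) = \min \big\{ \av{\nabla v \cdot e^{tH} \nabla v} : v \in H^1(\Omega), \ \av{v}=0, \ \av{v^2}=1 \big\} .
\]
These quadratic forms depend analytically on $t$ and have a fixed domain. The simple eigenvalue $\mu(t)$ is therefore differentiable at $t=0$, with derivative given by first order perturbation theory \cite[Chapter~VII]{Ka76}:
\[
\mu'(0) = \frac{\av{\nabla u \cdot H \nabla u}}{\av{u^2}} = \mu \big( M + \av{\nabla w \cdot H \nabla w} \big) \geq \mu (2M-1) > 0 .
\]
So $\Omega$ is not in Szeg\H{o}--Weinberger position. Parts (a) and (b) are proved.

\emph{Step 3: existence and uniqueness.} Let $c>0$ be the least eigenvalue of the covariance matrix of the uniform distribution on $\Omega$. Choose a unit vector $e$ with $|T^\dagger e|^2=K$. The function $y \mapsto e \cdot y$ has variance at least $cK$ on $T(\Omega)$, and so $\mu_1 \big( T(\Omega) \big) \leq 1/(cK)$. The maps with $|\det T|=1$ and distortion at most a given bound form a compact set, and the Rayleigh principle shows that $\mu_1 \big( T(\Omega) \big)$ is continuous in $T$. Hence the maximum is attained.

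If $T_1$ and $T_2$ both attain it, apply \eqref{planeeq} to the domain $T_1(\Omega)$ and the map $T_2 T_1^{-1}$. The distortion of that map must equal $1$. \qed

\subsection*{Proof of Theorem~\ref{convexity}}
Let $S \neq \mathrm{Id}$ be symmetric and positive definite with determinant $1$, and let $\alpha = \frac{1}{2} \tr S^2 > 1$. Then $S^2+S^{-2} = 2\alpha \, \mathrm{Id}$, so that
\begin{gather*}
|Sm|^2 + |S^{-1}m|^2 = 2\alpha M , \\
\av{|S^{-1} \nabla w|^2} + \av{|S \nabla w|^2} = 2\alpha (1-M) .
\end{gather*}
Apply Lemma~\ref{transplant} to $S$ and to $S^{-1}$, with the same eigenfunction, and use that $1/a+1/b \geq 4/(a+b)$ for positive $a,b$. We obtain
\[
\frac{1}{2} \bigg( \frac{\mu}{\mu_1 \big( S(\Omega) \big)} + \frac{\mu}{\mu_1 \big( S^{-1}(\Omega) \big)} \bigg) \geq M\alpha + \frac{1-M}{\alpha} \geq \frac{2\alpha+\alpha^{-1}}{3} > 1 .
\]
Replace $\Omega$ by $P^t(\Omega)$ and take $S=P^s$ with $s \neq 0$. This shows that the function in the theorem is strictly midpoint convex. Being continuous, it is strictly convex. \qed

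\subsection*{A tight frame of gradients}
The next lemma uses the averaging by Schur's Lemma that underlies \eqref{LSbound} in \cite{LS11b}, applied here only to the remainders $w$. For its statement about multiplicity, compare \cite{K09,BK20}.

\begin{lemma} \label{frame}
Suppose the symmetry group of $\Omega$ is irreducible. Then $\mu$ has multiplicity exactly $d$. Further, there is a number $M \in [4/(d+4),1)$ with the following property. For each orthonormal basis $e_1,\dots,e_d$ of $\Rd$, there are first eigenfunctions $u_1,\dots,u_d$ with
\[
\av{\nabla u_j \cdot \nabla u_k} = \delta_{jk} , \qquad \av{\nabla u_j} = \sqrt{M} \, e_j ,
\]
whose remainders $w_j = u_j - \sqrt{M} \, e_j \cdot x$ satisfy
\begin{equation} \label{frameeq}
\sum_{j=1}^d \av{(z \cdot \nabla w_j)^2} = (1-M)|z|^2 , \qquad z \in \Rd .
\end{equation}
\end{lemma}

\begin{proof}
Give the first eigenspace $E$ the inner product $\av{\nabla u \cdot \nabla v}$, and let $Lu=\av{\nabla u}$. Each symmetry $U$ acts isometrically on $E$ by $u \mapsto u \circ U^{-1}$, and $L(u \circ U^{-1}) = ULu$. The map $L$ is injective by Proposition~\ref{meangradient}. Its range is a nonzero invariant subspace, and so equals $\Rd$. Thus $\dim E=d$.

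The quadratic form $z \mapsto \av{|\nabla L^{-1} z|^2}$ is invariant, and so equals $|z|^2/M$ for some $M>0$. The functions $u_j = \sqrt{M} \, L^{-1} e_j$ are then orthonormal in $E$. The bounds on $M$ follow from Proposition~\ref{meangradient} and the remark after \eqref{wfacts}.

The left side of \eqref{frameeq} is the trace over $E$ of the quadratic form $u \mapsto \av{(z \cdot (\nabla u - Lu))^2}$. So it is unchanged when each $u_j$ is replaced by $u_j \circ U^{-1}$, which has the same effect as replacing $z$ by $U^{-1}z$. By Schur's Lemma it is a multiple of $|z|^2$. Summing over $z=e_1,\dots,e_d$ and using \eqref{wfacts} shows that the multiple is $1-M$.
\end{proof}

\subsection*{Proof of Corollary~\ref{rotational}}
Put the center of rotation at the origin. The symmetry group is irreducible, and so $\mu_1=\mu_2$ by Lemma~\ref{frame}. Hence \eqref{planeeq} holds. If $T$ is not a similarity, then $T(\Omega)$ is not in Szeg\H{o}--Weinberger position by Theorem~\ref{plane}(c), and its first nonzero eigenvalue is simple by Theorem~\ref{plane}(a). \qed

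\subsection*{An elementary inequality}
The four dimensional case needs one more lemma.

\begin{lemma} \label{elementary}
If $q_1,q_2,q_3,q_4>1/2$ and $q_1q_2q_3q_4=1$, then
\[
\sum_{j=1}^4 \frac{q_j(q_j-1)}{2q_j-1} \leq 0 ,
\]
with equality only when every $q_j=1$.
\end{lemma}

\begin{proof}
Write $q=e^s$ and $z=2q-1>0$. The summand is $\phi(s)=(z-z^{-1})/4$. Since $dz/ds=z+1$, we find
\[
\phi''(s) = \frac{(z+1)(z^3-z-2)}{4z^3} .
\]
The cubic has exactly one positive root. So there is a number $s_*$ such that $\phi''<0$ on $(-\log 2,s_*)$ and $\phi''>0$ on $(s_*,\infty)$.

The set where all $s_j>-\log 2$ and $\sum s_j=0$ is bounded, and $\sum \phi(s_j) \to -\infty$ at its boundary. Hence the maximum is attained. At any maximum point the four numbers $\phi'(s_j)$ are equal. Moreover, at most one coordinate exceeds $s_*$, for otherwise the second derivative would be positive in a direction that raises one such coordinate and lowers another. Since $\phi'$ is injective on $(-\log 2,s_*]$, three of the coordinates agree.

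Thus every maximum point is a permutation of $(q,q,q,q^{-3})$, with $q>1/2$ and $q^3<2$. There the sum equals
\[
\frac{3q(q-1)}{2q-1} + \frac{1-q^3}{q^3(2-q^3)} = - \frac{(1-q)^2 \, p(q)}{q^3(2-q^3)(2q-1)} ,
\]
where $p(q) = 3q^6+3q^5+3q^4-3q^3-q^2+1$. Clearly $p(q)>0$ for $q \geq 1$. For $0<q<1$ we have $3q^5-3q^3 \geq -3/4$ and $3q^4-q^2 \geq -1/12$, and so again $p(q)>0$. Therefore the maximum is $0$, and it occurs only at $q=1$.
\end{proof}

\subsection*{Proof of Theorem~\ref{symmetric}}
Orthogonal maps leave the spectrum unchanged. So we assume $T$ is not orthogonal, and prove strict inequalities.

Let $e_1,\dots,e_d$ be orthonormal eigenvectors of $(T^\dagger T)^{-1}$, with eigenvalues $q_1,\dots,q_d>0$. These eigenvalues have product $1$ and are not all equal to $1$. Take $u_j$, $w_j$ and $M$ from Lemma~\ref{frame}, and put
\[
r_j = \frac{\av{|T^{-\dagger} \nabla w_j|^2}}{1-M} = \frac{1}{1-M} \sum_{k=1}^d q_k \av{(e_k \cdot \nabla w_j)^2} > 0 .
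\]
The frame identity \eqref{frameeq} gives
\begin{equation} \label{sumr}
r_1 + \dots + r_d = q_1 + \dots + q_d .
\end{equation}
The functions $f_j = \sqrt{\mu} \, u_j \circ T^{-1}$ have mean value zero and satisfy $\av{f_j f_k}=\delta_{jk}$ on $T(\Omega)$. Since $|Te_j|^2=1/q_j$, Lemma~\ref{transplant} says
\begin{equation} \label{each}
\frac{\mu}{\mu_1 \big( T(\Omega) \big)} \geq \mu \, G_{T(\Omega)}[f_j] \geq \frac{M}{q_j} + \frac{1-M}{r_j} , \qquad j=1,\dots,d .
\end{equation}

\emph{Part (a).} Let $\alpha = d^{-1} \sum q_j^{-1}$ and $\beta = d^{-1} \sum q_j$. Both exceed $1$. By \eqref{sumr} and Cauchy--Schwarz, $d^{-1} \sum r_j^{-1} \geq 1/\beta$. Averaging the second inequality of \eqref{each} over $j$ and using \eqref{kyfan}, we get
\begin{equation} \label{mean}
\frac{\mu}{d} \sum_{j=1}^d \frac{1}{\mu_j \big( T(\Omega) \big)} \geq M\alpha + \frac{1-M}{\beta} \geq \frac{4\alpha + d/\beta}{d+4} .
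\end{equation}
Since $\mu_1(\Omega)=\dots=\mu_d(\Omega)=\mu$, it remains to show that the right side exceeds $1$.

If $d=2$ then $\alpha=\beta$, and the right side is $(2\alpha+\alpha^{-1})/3>1$.

If $d=3$, the elementary symmetric functions of the numbers $q_j^{-1}$ are $\sigma_1=3\alpha$, $\sigma_2=3\beta$ and $\sigma_3=1$. Schur's inequality $\sigma_1^3+9\sigma_3 \geq 4\sigma_1\sigma_2$ gives $1/\beta \geq 4\alpha/(3\alpha^3+1)$. Writing $\alpha=1+\varepsilon$ with $\varepsilon>0$, we deduce
\[
4\alpha + \frac{3}{\beta} - 7 \geq \frac{12\alpha^4-21\alpha^3+16\alpha-7}{3\alpha^3+1} = \frac{\varepsilon(1+9\varepsilon+27\varepsilon^2+12\varepsilon^3)}{3\alpha^3+1} > 0 .
\]

\emph{Part (b).} The left side of \eqref{mean} is at most $\mu/\mu_1 \big( T(\Omega) \big)$, which settles $d=2$ and $d=3$.

Let $d=4$, so that $M \geq 1/2$, and suppose for contradiction that $\mu_1 \big( T(\Omega) \big) \geq \mu$. By \eqref{each}, $M/q_j+(1-M)/r_j \leq 1$. Hence $q_j>M$ and $r_j \geq (1-M)q_j/(q_j-M)$. From \eqref{sumr} we conclude
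\begin{equation} \label{last}
0 = \sum_{j=1}^4 (q_j-r_j) \leq \sum_{j=1}^4 \frac{q_j(q_j-1)}{q_j-M} .
\end{equation}
For fixed $q>0$, the expression $(1-M)q(q-1)/(q-M)$ is a nonincreasing function of $M<q$, because its derivative is $-q(q-1)^2/(q-M)^2$. Multiplying \eqref{last} by $1-M$ and then lowering $M$ to $1/2$ gives
\[
0 \leq \sum_{j=1}^4 \frac{q_j(q_j-1)}{2q_j-1} .
\]
This contradicts Lemma~\ref{elementary}, since the $q_j$ are not all equal to $1$. \qed

\subsubsection*{Remark}
When $d=5$, Proposition~\ref{meangradient} guarantees only $M \geq 4/9$. With $M=4/9$, the five-term version of the right hand sum in \eqref{last} is positive at $(2/3,2/3,2/3,2/3,81/16)$. So this argument yields no contradiction in five dimensions.

\end{document}
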